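\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\bA}{{\mathbf{A}}}
\newcommand{\bB}{{\mathbf{B}}}
\newcommand{\bD}{{\mathbf{D}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bH}{{\mathbf{H}}}
\newcommand{\bL}{{\mathbf{L}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bU}{{\mathbf{U}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\fg}{{\mathfrak{g}}}
\newcommand{\Hom}{{\operatorname{Hom}}}
\newcommand{\Ind}{{\operatorname{Ind}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\SO}{{\operatorname{SO}}}
\newcommand{\ad}{{\operatorname{ad}}}
\newcommand{\rk}{{\operatorname{rk}}}
\let\al=\alpha
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Bounding Harish-Chandra series by convexity}
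\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dudas and Malle that constrains the
Harish-Chandra series of a simple module of a finite reductive group by means
of Lusztig's $a$-function. The progenerator underlying the original proof is
replaced by an elementary convexity argument which does not depend on the type
of the group. As a by-product, the cuspidal unipotent class in the theorem can
be chosen to contain a rational element lying in no proper split Levi subgroup.
\end{abstract}

\maketitle

\section{Introduction}
Let $G=\bG^F$ be a finite reductive group over a field $\FF_q$ of good
characteristic~$p$. In any characteristic $\ell\ne p$ its simple modules are
distributed into Harish-Chandra series, but it is usually hard to decide to
which series a given module belongs. Dudas and Malle \cite[Thm.~2.2]{DM19}
obtained a uniform constraint: the $a$-value of a module in the series of a
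cuspidal pair $(L,X)$ is at least that of the dual of some cuspidal unipotent
class of $\bL_\ad$.

Their argument has two ingredients. The first is the theorem on wave front sets
of ordinary characters (see Theorem~\ref{thm:wave}). The second, which carries
all the information on cuspidality, is the result of \cite[\S2]{DM18} that
every simple cuspidal module is a quotient of a generalised Gelfand--Graev
representation attached to a cuspidal class. This is derived there from the
solution of Kawanaka's conjecture by Geck and H\'ezard \cite{GH08}, which
constructs suitable irreducible characters class by class and has to be carried
over to good characteristic. The derivation also needs the computations of
\cite{DLM14} in types $F_4$ and $E_8$, the results of Geck and Malle
\cite{GM96} on Harish-Chandra induced generalised Gelfand--Graev characters,
and a reduction to groups with connected centre.
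\smallskip

The aim of this note is to obtain the second ingredient directly, without any
of these tools. Given a cuspidal module $M$, we consider the real cocharacters
$x$ for which the root subgroups $\bU_\al$ with $\al(x)>1$ generate a group
whose rational points fix a non-zero vector of $M$. Cuspidality forces this set
to be compact (see Lemma~\ref{lem:compact}). A point of maximal norm is not the
midpoint of a segment in it. This one fact produces a generalised
Gelfand--Graev representation mapping non-trivially to $M$, and shows that its
unipotent element lies in no proper split Levi subgroup (see
Theorem~\ref{thm:cusp}). The bound of Dudas and Malle follows, for all
$\ell\ne p$ and in a slightly stronger form (see Theorem~\ref{thm:main} and
Remark~\ref{rem:D4}). For that last deduction we follow \cite{DM19}, and in
particular we retain the first ingredient.

Theorem~\ref{thm:cusp} is a finite analogue of results of M{\oe}glin
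\cite{Moe96} and Gomez--Gourevitch--Sahi \cite{GGS21} on cuspidal
representations of $p$-adic groups. The latter authors argue by root exchange,
and the idea of deforming a cocharacter in a direction centralising the
nilpotent element occurs in their work. Our subgroups and the perturbation
of~$x$ are modelled on Moy--Prasad \cite{MP94}, and optimising a norm on
cocharacters goes back to Kempf \cite{Ke78}. The stabiliser of a nilpotent line
is a standard tool, see \cite[\S5.3]{Ja04} and \cite{McN04}.

\section{Generalised Gelfand--Graev representations}   \label{sec:gggr}
From now on $\bG$ is a connected reductive group in good characteristic $p$,
with derived subgroup $\bG'$ and Lie algebra $\fg$, and $F$ is the Frobenius
map of an $\FF_q$-structure on $\bG$. For an $F$-stable subgroup $\bH$ we write
$H=\bH^F$. We fix a prime $\ell\ne p$ and an $\ell$-modular system $(K,\cO,k)$
that is large enough for all subgroups of $G$. A \emph{$1$-split} Levi subgroup
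is an $F$-stable Levi complement of an $F$-stable parabolic subgroup.

A cocharacter is \emph{rational} if it is defined over $\FF_q$. Its image is
then a split torus, and all cocharacters of a split torus are rational. Recall
that in any connected linear algebraic group $\bH$ over $\FF_q$, reductive or
not, the maximal split tori are conjugate under $H$ \cite[Thm.~15.14]{Bo91}.

\subsection{Unipotent subgroups}
Let $\bT\le\bB$ be an $F$-stable maximal torus and Borel subgroup of $\bG$,
with Weyl group $W$, roots $\Phi$, root subgroups $\bU_\al=\{\xi_\al(t)\}$ and
root spaces $\fg_\al$. The largest split subtorus $\bA$ of $\bT\cap\bG'$ is a
maximal split torus of $\bG'$. Let $Y$ be its cocharacter group tensored with
$\RR$. The roots are linear forms on $Y$, they span its dual, and roots in the
same $F$-orbit agree on $Y$. For $x\in Y$ we can thus define $F$-stable
unipotent groups
$$\bU_x:=\langle\bU_\al\mid\al(x)\ge1\rangle,\qquad
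  \bU_x^+:=\langle\bU_\al\mid\al(x)>1\rangle,$$
and $F$-stable spaces $\fg_x(\pm1):=\bigoplus_{\al(x)=\pm1}\fg_\al$ of
nilpotent elements.

\subsection{Linear characters}
By \cite[\S2]{Ta16} there is a bijective homomorphism onto $\bG$, compatible
with Frobenius maps, from a group whose derived subgroup has a separable simply
connected covering. It identifies the finite groups, the Levi subgroups and the
unipotent classes, and generalised Gelfand--Graev representations are defined
through it. So in Sections~\ref{sec:gggr} and~\ref{sec:cusp} we may assume that
$\bG$ itself has this property. We then fix a Kawanaka datum
$(\sigma,\kappa,\theta)$, see \cite[Def.~6.1 and Lemma~6.3]{BDT20}. We only
need to know that
\begin{itemize}
 \item $\sigma$ is an isomorphism from the unipotent variety of $\bG$ to the
  nilpotent cone of~$\fg$, commuting with $\bG$ and with $F$;
 \item $\kappa$ is a $\bG$-invariant bilinear form on $\fg$, defined over
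  $\FF_q$, with $\kappa(\fg_{-\al},\fg_\al)\ne0$ for all $\al\in\Phi$;
 \item $\theta:\FF_q^+\to\cO^\times$ is a non-trivial character.
\end{itemize}
For $e\in\fg^F$ and unipotent $v\in G$ we put
$$\psi_e(v):=\theta\big(\kappa(e,\sigma(v))\big),\qquad
  \Sigma(e):=\{\al\in\Phi\mid\kappa(e,\fg_\al)\ne0\}.$$
Clearly $\psi_{g\cdot e}(gvg^{-1})=\psi_e(v)$ for $g\in G$. By
$\bT$-invariance, $\fg_\al$ is orthogonal to all weight spaces other than
$\fg_{-\al}$. Hence $\al\in\Sigma(e)$ if and only if $e$ has a non-zero
component in $\fg_{-\al}$.

\begin{lem}   \label{lem:linear}
 Let $x\in Y$.
 \begin{itemize}
  \item[\rm(a)] The quotient $U_x/U_x^+$ is an abelian $p$-group, whose
   irreducible characters are given by the $\psi_e$ with $e\in\fg_x(-1)^F$.
  \item[\rm(b)] Let $e\in\fg_x(-1)^F$ and $z\in Y$. If all roots with
   $\al(z)>1$ satisfy $\al(x)\ge1$ and $\al\notin\Sigma(e)$, then
   $U_z^+\le U_x$ and $\psi_e$ is trivial on $U_z^+$.
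 \end{itemize}
\end{lem}

\begin{proof}
Write $v\in\bU_x$ as $\prod_{\al(x)\ge1}\xi_\al(t_\al)$, in some fixed order.
As $\sigma$ is $\bT$-equivariant, the $\fg_\beta$-component of $\sigma(v)$ is a
polynomial in the $t_\al$ all of whose monomials $\prod t_\al^{n_\al}$ satisfy
$\sum n_\al\al=\beta$. If $\beta(x)=1$, evaluation at $x$ shows that the only
such monomial is $t_\beta$. So this component equals $t_\beta e_\beta$ for some
$e_\beta\in\fg_\beta$. For the same reason no other component of $\sigma$
varies along $\bU_\beta$, so $e_\beta\ne0$ since $\sigma$ is injective.

By the commutator formula, the projection of $\sigma(v)$ to $\fg_x(1)$,
$$\pi(v)=\sum_{\beta(x)=1}t_\beta e_\beta,$$
therefore defines a surjective homomorphism $\pi:\bU_x\to\fg_x(1)$. It commutes
with $F$ and has connected kernel $\bU_x^+$, whence
$U_x/U_x^+\cong\fg_x(1)^F$ by Lang's theorem. For $e\in\fg_x(-1)$ we have
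$\kappa(e,\sigma(v))=\kappa(e,\pi(v))$, and $\kappa$ pairs $\fg_x(-1)^F$
perfectly with $\fg_x(1)^F$. This gives~(a). In~(b), the homomorphism
$v\mapsto\kappa(e,\pi(v))$ vanishes on each of the root subgroups generating
$\bU_z^+$.
\end{proof}

\subsection{Dynkin cocharacters}   \label{subsec:dynkin}
Every nilpotent $e\in\fg$ has \emph{Dynkin} (or associated)
\emph{cocharacters}, see \cite[\S5.3]{Ja04} and \cite[\S3]{Ta16}. Such a
cocharacter $\la$ takes values in $\bG'$ and satisfies $\la(t)\cdot e=t^2e$.
For $g\in\bG$ its conjugate ${}^g\la$ is a Dynkin cocharacter of $g\cdot e$,
and if $e\in\fg^F$ then $\la$ can be chosen rational.

Let $u\in G$ be unipotent and $e=\sigma(u)$. After conjugating $u$ in $G$ there
is $x\in Y$ such that $-2x$ is a Dynkin cocharacter of $e$, so that
$e\in\fg_x(-1)^F$. Kawanaka's \emph{generalised Gelfand--Graev representation}
$\Gamma_u$ is the projective $\cO G$-lattice with
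\begin{equation}   \label{eq:gggr}
  \Ind_{U_x}^G(\psi_e)\cong\Gamma_u^{\oplus m},\qquad
  m=q^{\frac12|\{\al\in\Phi\,\mid\,\al(x)=1/2\}|}.
\end{equation}
It only depends on the $G$-class of $u$, see \cite{Ka86}, \cite[\S5]{Ta16} and
\cite[\S6]{BDT20}. We write $\gamma_u$ for its character. (We follow the
conventions of \cite{BDT20}. The other usual ones permute the $\Gamma_u$ with
$u$ in a fixed class of $\bG$, which is immaterial here.)

\subsection{Wave front sets and $a$-values}   \label{subsec:a}
For unipotent classes of $\bG$ write $C\le C'$ if $C\subseteq\overline{C'}$,
and put $a_C:=\frac12(\dim\bG-\rk\,\bG-\dim C)$. Spaltenstein's map $d$
reverses this order and is an involution on the special classes
\cite[III.1]{Sp82}.

Let $C_\rho$ denote the unipotent support and $\rho^*$ the Alvis--Curtis dual
of $\rho\in\Irr(G)$. If $\rho$ is unipotent then $C_\rho$ is special, and
\begin{equation}   \label{eq:support}
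  a_\rho=a_{C_\rho},\qquad C_{\rho^*}=d(C_\rho),
\end{equation}
where $a_\rho$ is Lusztig's $a$-value; see \cite[8.6 and 13.1]{Lu84},
\cite[\S11]{Lu92}, \cite[\S14]{Ta16} and \cite[\S3]{BV85}. We also need
\cite[Thm.~11.2]{Lu92} as refined in \cite[Thm.~9.1]{AA07}. It holds in all
good characteristics by \cite[14.10, 14.15 and 15.2]{Ta16}.

\begin{thm}[Lusztig, Achar--Aubert, Taylor]   \label{thm:wave}
 If $\rho\in\Irr(G)$ is a constituent of $\gamma_u$, then
 $u\in\overline{C_{\rho^*}}$.
\end{thm}

For a simple $kG$-module $S$, let $a_S$ be the least $a$-value of a unipotent
character occurring in the projective cover of $S$, with $a_S=\infty$ if no
such character exists. By Brauer reciprocity, the characters in question are
the unipotent ones having $S$ as an $\ell$-modular constituent.

\section{Cuspidal modules and distinguished elements}   \label{sec:cusp}
We keep the notation of Section~\ref{sec:gggr}. A $kG$-module is
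\emph{cuspidal} if $U$ fixes no non-zero vector in it whenever $\bU$ is the
unipotent radical of a proper $F$-stable parabolic subgroup. We call a
unipotent element of $G$ \emph{$\FF_q$-distinguished} if it lies in no proper
$1$-split Levi subgroup of $\bG$.

\subsection{A compact set}
To a $kG$-module $M$ we attach the set
$$\Omega(M):=\{x\in Y\mid M^{U_x^+}\ne0\}.$$

\begin{lem}   \label{lem:compact}
 If $M\ne0$ is cuspidal, then $\Omega(M)$ is non-empty and compact.
\end{lem}

\begin{proof}
We have $0\in\Omega(M)$ as $U_0^+=1$. Since $U_x^+\le U_z^+$ for all $z$ close
to $x$, the complement of $\Omega(M)$ is open.

The set $\Omega(M)$ is stable under $W^F$, and each $W^F$-orbit on $Y$ contains
a dominant point. Let $x$ be dominant with $\beta(x)>1$ for some simple root
$\beta$. Then $\al(x)>1$ for every positive root $\al$ involving a simple root
in the $F$-orbit of $\beta$. These $\al$ are the roots of the unipotent radical
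of a proper $F$-stable parabolic subgroup, so $x\notin\Omega(M)$. Thus the
dominant points of $\Omega(M)$ satisfy $0\le\beta(x)\le1$ for all simple
$\beta$, and $\Omega(M)$ is bounded.
\end{proof}

\subsection{Points of maximal norm}
We come to the central step.

\begin{thm}   \label{thm:cusp}
 Let $M\ne0$ be a cuspidal $kG$-module. Then $\Hom_{kG}(k\Gamma_u,M)\ne0$ for
 some $\FF_q$-distinguished unipotent element $u\in G$.
\end{thm}

\begin{proof}
Fix a Euclidean norm on $Y$ and, by Lemma~\ref{lem:compact}, a point
$x\in\Omega(M)$ of maximal norm. Let $E$ be the set of $e\in\fg_x(-1)^F$ such
that $U_x$ acts by $\psi_e$ on some non-zero vector of $M$. As
$M^{U_x^+}\ne0$, Lemma~\ref{lem:linear}(a) shows that $E\ne\emptyset$. We claim
that for all $e\in E$ and $y\in Y$,
\begin{equation}   \label{eq:rigid}
  \al(y)=0\ \text{ for all }\al\in\Sigma(e)\quad\Longrightarrow\quad y=0.
\end{equation}
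Indeed, let $z=x+\delta y$ with $|\delta|$ small. A root with $\al(z)>1$ then
has $\al(x)\ge1$. It is not in $\Sigma(e)$, because there $\al(z)=\al(x)=1$. By
Lemma~\ref{lem:linear}(b) a vector affording $\psi_e$ is fixed by $U_z^+$, so
$z\in\Omega(M)$. Hence $\|x\pm\delta y\|\le\|x\|$ for some $\delta>0$, and the
parallelogram law gives $y=0$.
\smallskip

Let $e\in E$. By \eqref{eq:rigid}, $x$ is the only solution in $Y$ of the
equations $\al(x)=1$, $\al\in\Sigma(e)$. These have integer coefficients, so
$nx$ is a cocharacter of $\bA$ for some $n\ge1$. Let $\bN$ be the identity
component of the stabiliser in $\bG'$ of the subspace spanned by $e$. It is
$F$-stable and contains the image of $nx$. Choose a maximal split torus $\bD$
of $\bN$ containing this image. Then $\bD$ lies in the connected group
$\bH:=C_{\bG'}(nx)$, of which $\bA$ is a maximal split torus. Now $H$
normalises $U_x$ and $\fg_x(-1)^F$, hence preserves $E$. Replacing $e$, $\bN$
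and $\bD$ by conjugates under $H$, we may assume that $\bD\le\bA$.

Next, let $\mu$ be any rational cocharacter of $\bG'$ with
$\mu(t)\cdot e=t^we$ for some integer $w$. Its image is a split torus of $\bN$,
so ${}^g\mu$ takes values in $\bD\le\bA$ for some $g\in N$. Since $g\cdot e$ is
a non-zero multiple of $e$, the weight of $e$ under ${}^g\mu$ is still $w$.
That is, $\al({}^g\mu)=-w$ for all $\al\in\Sigma(e)$. Applying
\eqref{eq:rigid} to $y={}^g\mu+wx$ we find
\begin{equation}   \label{eq:conj}
  {}^g\mu=-wx.
\end{equation}

Put $u=\sigma^{-1}(e)$. For $w=0$, equation~\eqref{eq:conj} says that no
non-trivial rational cocharacter of $\bG'$ centralises $u$. As every proper
$1$-split Levi subgroup is centralised by such a cocharacter, $u$ is
$\FF_q$-distinguished.

Finally, take for $\mu$ a rational Dynkin cocharacter of $e$, so that $w=2$. By
\eqref{eq:conj}, $-2x$ is a Dynkin cocharacter of the multiple $g\cdot e$ of
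$e$. This multiple is conjugate to $e$ under the image of $-2x$, so $-2x$ is
also a Dynkin cocharacter of $e$. Thus \eqref{eq:gggr} applies to $x$ and $e$,
and Frobenius reciprocity yields
$$\Hom_{kG}(k\Gamma_u,M)^{\oplus m}\cong\Hom_{kU_x}(\psi_e,M)\ne0.\qedhere$$
\end{proof}

\section{The bound on Harish-Chandra series}   \label{sec:bound}
Here $\bG$ is any connected reductive group in good characteristic, and
$\bG_\ad=\bG/Z(\bG)$. We identify the unipotent classes of $\bG$ and
$\bG_\ad$.

\subsection{Cuspidal classes}
Write $A_\bG(v)$ for the component group of $C_\bG(v)$. In the terminology of
\cite{GM96,DM19}, an $F$-stable unipotent class $C$ of $\bG$ is \emph{cuspidal}
unless the natural map $A_\bL(v)\to A_\bG(v)$ is an isomorphism for some proper
$1$-split Levi subgroup $\bL$ and some $v\in C\cap L$.

\begin{lem}   \label{lem:dist}
 The class of an $\FF_q$-distinguished unipotent element $u\in G$ is cuspidal
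 for $\bG_\ad$.
\end{lem}

\begin{proof}
The preimage in $\bG$ of a proper $1$-split Levi subgroup of $\bG_\ad$ is again
one, so we may assume $\bG=\bG_\ad$. Let $\bL$ be a $1$-split Levi subgroup and
let $v\in L$ be such that $u=gvg^{-1}$ with $g\in\bG$ and
$A_\bL(v)\to A_\bG(v)$ is onto. By Lang's theorem there is $l\in\bL$ such that
$l^{-1}F(l)$ lies in $C_\bL(v)$ and has the same image in $A_\bG(v)$ as
$g^{-1}F(g)$. This image determines the $G$-class of $gvg^{-1}$, see
\cite[Prop.~3.21]{DiMi91}. So $u$ is $G$-conjugate to $lvl^{-1}\in L$, which
forces $\bL=\bG$.
\end{proof}

\subsection{Bounding the $a$-value}
We can now prove \cite[Thm.~2.2]{DM19}, with an additional property of the
class~$C$. In the statement, $d(C)$ and $a_{d(C)}$ are formed in $\bL$.

\begin{thm}   \label{thm:main}
 Assume that $p$ is good for $\bG$ and $\ell\ne p$. If the simple $kG$-module
 $S$ belongs to the Harish-Chandra series of the cuspidal pair $(L,X)$, then
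 $a_{d(C)}\le a_S$ for some $F$-stable unipotent class $C$ of $\bL$ that is
 cuspidal for $\bL_\ad$. Moreover, $C$ can be chosen to contain an
 $\FF_q$-distinguished element of $L$.
\end{thm}

\begin{proof}
As $p$ is good for $\bL$, Theorem~\ref{thm:cusp} provides an
$\FF_q$-distinguished element $u$ of $L$ such that the generalised
Gelfand--Graev module $k\Gamma_u^L$ of $L$ maps onto $X$. Its class $C$ in
$\bL$ is cuspidal for $\bL_\ad$ by Lemma~\ref{lem:dist}. It remains to prove
the inequality, for which we may assume $a_S<\infty$.

Let $\rho\in\Irr(G)$ be unipotent, with $a_\rho=a_S$ and with $S$ as an
$\ell$-modular constituent. Harish-Chandra restriction ${}^*\!R_L^G$ is exact
and commutes with reduction modulo~$\ell$, and $X$ embeds into
${}^*\!R_L^G(S)$. So $X$ is an $\ell$-modular constituent of some irreducible
constituent $\chi$ of ${}^*\!R_L^G(\rho)$. Any such $\chi$ is unipotent and
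satisfies $a_\chi\le a_\rho$, see \cite[Cor.~8.7]{Lu84}.

By Brauer reciprocity $\chi$ occurs in the projective cover of $X$, which is a
summand of $\Gamma_u^L$. Theorem~\ref{thm:wave} and \eqref{eq:support} give
$C\le d(C_\chi)$, and so $C_\chi\le d(C)$ since $C_\chi$ is special. Comparing
dimensions we obtain $a_{d(C)}\le a_{C_\chi}=a_\chi\le a_\rho=a_S$.
\end{proof}

\begin{rem}   \label{rem:D4}
The last assertion of Theorem~\ref{thm:main} can improve the bound. Let
$G=\SO_8^-(q)$ with $q$ odd. The class with Jordan type $3^21^2$ is cuspidal
and has $a_{d(C)}=3$, see \cite[Prop.~3.1]{DM19} and its proof.

For unipotent $u\in G$, the natural module is an orthogonal sum of spaces
$J_i\otimes M_i$, with $J_i$ a Jordan block of size $i$. The form on $M_i$ is
symmetric for odd $i$ and alternating for even $i$, and its isometries
centralise $u$. If $u$ is $\FF_q$-distinguished then all $M_i$ are anisotropic,
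so $u$ has type $71$, $53$ or $3^21^2$. In the last case the natural module
would be an orthogonal sum of four anisotropic planes, hence split, which it is
not. The duals of the two remaining classes are $1^8$ and $2^21^4$, with
$a$-values $12$ and $7$. Thus $a_S\ge7$ for every simple cuspidal
$kG$-module~$S$.
\end{rem}

\end{document}
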